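# A cyclic 3-symmetric pair with no Jordan model, even up to quasisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evert and McCullough disproved the Ball–Helton conjecture by constructing a commuting 3-symmetric pair whose symbol is not a Hermitian square. Their pair is not cyclic, and it acquires a Jordan extension after an equivalent renorming. We construct a cyclic commuting 3-symmetric pair whose symbol does not even dominate the Hermitian square of a nonconstant polynomial. No restriction of this pair to a nonzero invariant subspace is similar, or quasisimilar, to a restriction of a Jordan family of any order. We also give an explicit cyclic counterexample on the scalar space $H^1_0$ of the disc. Finally, we show that for a single operator the extension theorem holds in every order.

## 1. Introduction

All operators are bounded, Hilbert spaces are complex, and invariant subspaces are closed. The *symbol* of a commuting $d$-tuple $T$ is
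$$Q_T(\sigma)=(e^{i\sigma\cdot T})^*e^{i\sigma\cdot T},\qquad \sigma\in\mathbb R^d .$$
The tuple is *3-symmetric* if $Q_T$ is a polynomial of total degree at most two.

A *Jordan family* is a tuple $J_j=S_j+N_j$ in which the $S_j$ are selfadjoint, the $N_j$ are nilpotent of any order, and all these operators commute. A tuple is *sub-Jordan* if it is unitarily equivalent to the restriction of a Jordan family to an invariant subspace. Two tuples are *quasisimilar* if there are injective intertwiners with dense range in both directions. Operator polynomials $G$ may map into an arbitrary auxiliary Hilbert space.

### Previous results

Helton [H], under additional hypotheses, and Agler [A], in general, proved that a single 3-symmetric operator is sub-Jordan. McCullough and Russo [MR] gave a proof by factorization.

Ball and Helton [BH] conjectured that every commuting 3-symmetric tuple extends to a Jordan family with $N_iN_j=0$. They proved this for cyclic tuples under further hypotheses; we rely on the account in [Ru, §1]. Russo [Ru] reduced the conjecture for pairs to a factorization problem and disproved its analogue for 3-isometries.

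The strongest negative result known to us is the following.

**Theorem (Evert–McCullough [EM]).** *For a suitable disc $D$ there is an equivalent Hilbert norm on $H^1_0(D;\mathbb C^3)$ for which the coordinate multipliers form a commuting 3-symmetric pair whose symbol is not $G^*G$ for any operator polynomial $G$. In particular, this pair is not sub-Jordan.*

This pair is not cyclic, because the polynomial multiples of one function cannot be dense in $L^2(D;\mathbb C^3)$. It is also similar to a sub-Jordan pair, through the map $f\mapsto(f,f_x,f_y)$. So the theorem leaves open whether the conjecture holds for cyclic tuples, and whether it holds up to similarity. We show that it fails even with both weakenings at once.

### New results

From now on $D$ is the open unit disc in $\mathbb R^2$, and $\|\cdot\|_2$ denotes an $L^2$ norm.

Say that a commuting pair $R$ is *dominated by* $T$ if there is a constant $\Lambda$ with $\|p(R)\|\le\Lambda\|p(T)\|$ for all scalar polynomials $p$. Examples are $T$ itself, its restrictions to invariant subspaces, its compressions to semi-invariant subspaces, and all pairs similar to these.

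**Theorem 1.** *There is a real function $h\in L^2_{\rm loc}(\mathbb R)$ such that*
$$\|u\|^2=\int_D\Big(|u|^2+|u_x|^2+|u_y|^2+2h(y)\operatorname{Im}(u_x\overline{u_y})\Big)\,dx\,dy \tag{1}$$
*defines a norm on the scalar space $C_c^\infty(D)$, whose completion $H$ is compactly embedded in $L^2(D)$. The pair $T=(M_x,M_y)$ of coordinate multipliers on $H$ has the following properties.*

(a) *$T$ is a cyclic commuting 3-symmetric pair.*

(b) *If $R$ is dominated by $T$, and $G$ is an operator polynomial with $G^*G\le Q_R$ on $\mathbb R^2$, then $G$ is constant.*

(c) *If $R$ is dominated by $T$, $J=S+N$ is a Jordan family, and $XR_j=J_jX$ for $j=1,2$, then $N_1X=N_2X=0$.*

(d) *No restriction of $T$ to a nonzero invariant subspace is quasisimilar to a sub-Jordan pair. In particular, $T$ is not similar to a sub-Jordan pair.*

Nonzero constants cannot be excluded in (b): for $R=T$ one may take $G$ to be the inclusion $H\to L^2(D)$.

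For the original, isometric question there is an explicit example. It replaces $\mathbb C^3$ by $\mathbb C$ in the theorem of [EM] and has polynomial coefficients. Write $u_\theta=xu_y-yu_x$.

**Theorem 2.** *For every $\varepsilon>0$,*
$$\|u\|_{(\varepsilon)}^2=\varepsilon\|u\|_{H^1}^2+\int_D\big(|u_\theta|^2-\operatorname{Im}(u_\theta\bar u)\big)\,dx\,dy$$
*defines an equivalent Hilbert norm on $H^1_0(D;\mathbb C)$, for which $(M_x,M_y)$ is a cyclic commuting 3-symmetric pair. For all sufficiently small $\varepsilon$, its symbol is not $G^*G$ for any operator polynomial $G$, and the pair is not sub-Jordan.*

The last result shows that two operators are needed for such examples, whatever the degree of the symbol.

**Theorem 3.** *If the symbol of a single operator $T$ is a polynomial of degree at most $2n$, then $T$ extends to a Jordan operator $S+N$ with $N^{n+1}=0$.*

The case $n=1$ is Agler's theorem. We have not found the case $n\ge2$ in the literature in this generality.

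### Method

The last term of (1) is a weighted Jacobian. Functionals of this kind can be nonnegative although their integrands are not; Bevan, Kružík and Valdman [BKV] study this as a "Hadamard inequality in the mean".

We construct periodic weights of arbitrarily small mean square for which the functional is nonnegative but has an oscillating null mode. We then superpose such weights at rapidly shrinking scales. Their null modes become multipliers of $H$ with very small norm and with gradients that are not correspondingly small. The next section shows why such multipliers obstruct Hermitian squares.

## 2. The obstruction, and the proof of Theorem 2

For $\alpha\in\mathbb R^2$ put $e_\alpha(x,y)=e^{i(\alpha_1x+\alpha_2y)}$. Let $\mathcal W$ consist of the countable sums $m=\sum_\alpha m_\alpha e_\alpha$ such that
$$|m|_r:=\sum_\alpha|\alpha|^r|m_\alpha|<\infty\qquad(r=0,1,2,\dots).$$
This is an algebra closed under differentiation, and $|\cdot|_0$ is submultiplicative. It contains all smooth doubly periodic functions. Hence every polynomial agrees on $D$ with an element of $\mathcal W$.

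If $R$ is a commuting pair with $\|e^{i\sigma\cdot R}\|=O(1+|\sigma|)$, then
$$m(R)=\sum_\alpha m_\alpha e^{i\alpha\cdot R}$$
defines a homomorphism on $\mathcal W$.

**Lemma 4.** *Let $R$ be such a pair, and let $G$ be an operator polynomial with $G^*G\le Q_R$. Then $G(\sigma)=G_0+\sigma_1G_1+\sigma_2G_2$. For all $c,w\in\mathcal W$ and all vectors $v$,*
$$\big\|G_1\,(cw_x)(R)v+G_2\,(cw_y)(R)v\big\|\le |c|_0\big(|w|_0\|v\|+\|w(R)v\|\big). \tag{2}$$

*Proof.* The hypothesis says that $\|G(\sigma)v\|\le\|e^{i\sigma\cdot R}v\|$. Thus $G$ grows at most linearly, so it is affine. Also $\|G(-\alpha)e^{i\alpha\cdot R}\|\le1$. Therefore
$$E(c):=\sum_\alpha c_\alpha G(-\alpha)e^{i\alpha\cdot R}=G_0c(R)+iG_1c_x(R)+iG_2c_y(R)$$
has norm at most $|c|_0$. By the Leibniz rule,
$$E(cw)-E(c)w(R)=iG_1(cw_x)(R)+iG_2(cw_y)(R).$$
This gives (2). ∎

**Proof of Theorem 2.** Write $u=\sum_{n\in\mathbb Z}u_n(r)e^{in\theta}$ in polar coordinates. Then
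$$\int_D\big(|u_\theta|^2-\operatorname{Im}(u_\theta\bar u)\big)=2\pi\sum_{n\in\mathbb Z}n(n-1)\int_0^1|u_n(r)|^2r\,dr\ \ge0. \tag{3}$$
So the norm is equivalent to the $H^1$ norm, and $T=(M_x,M_y)$ is bounded.

The operator $e^{i\sigma\cdot T}$ is multiplication by $e_\sigma$. The function $\|e_\sigma u\|_{(\varepsilon)}^2$ is a polynomial in $\sigma$ of degree at most two, with quadratic part
$$\int_D\big(\varepsilon|\sigma|^2+(x\sigma_2-y\sigma_1)^2\big)|u|^2. \tag{4}$$
Hence $T$ is 3-symmetric.

Put $z=x+iy$. For $u\in C_c^\infty(D)$, the function $u/(1-|z|^2)$ is a limit of polynomials in $C^1(\overline D)$. Therefore $1-|z|^2$ is a cyclic vector.

Suppose that $Q_T=G^*G$. Then $G$ is affine, and (4) gives
$$\|G_1u\|^2+\|G_2u\|^2\ge\int_D|z|^2|u|^2. \tag{5}$$
Fix a nonzero radial $v\in C_c^\infty(D)$. By (3), the vectors $v$, $zv$ and $|z|^2v$ have norm $O(\sqrt\varepsilon)$. Apply (2) with $(c,w)$ equal on $D$ to $(x,z)$, $(y,z)$ and $(1,|z|^2/2)$, using elements of $\mathcal W$ that do not depend on $\varepsilon$. It follows that
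$$G_1(xv)+iG_2(xv),\qquad G_1(yv)+iG_2(yv),\qquad G_1(xv)+G_2(yv)$$
all have norm $O(\sqrt\varepsilon)$, with constants independent of $G$.

The third vector plus $i$ times the second is $G_1(zv)$. The first plus $i$ times the second is $G_1(zv)+iG_2(zv)$. So $G_1(zv)$ and $G_2(zv)$ have norm $O(\sqrt\varepsilon)$. For small $\varepsilon$ this contradicts (5) with $u=zv$.

Finally, an isometry $V$ intertwining $T$ with a Jordan family $S+N$ would give $Q_T=G^*G$ for the polynomial $G(\sigma)=e^{i\sigma\cdot N}V$. ∎

## 3. Critical periodic weights with small mean square

For $k\in\mathbb R$, a real weight $g$, and $f\in H^1$ of the line or of a circle, put
$$a_k(f)=\int\big(|f'|^2+k^2|f|^2\big),\qquad b_k[g](f)=k\int g\,(|f|^2)'.$$
We have
$$|b_k[g](f)|\le\|g\|_\infty a_k(f),\qquad b_k[g](f)=-k\int g'|f|^2, \tag{6}$$
where the second formula holds when $g$ is smooth and $g,g'$ are bounded.

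We also use Jacobi's identity. If $\phi$ is smooth, positive and periodic, and $\phi''=V\phi$, then integration by parts gives
$$\int_{\mathbb R}\big(|(\phi f)'|^2+V|\phi f|^2\big)=\int_{\mathbb R}\phi^2|f'|^2,\qquad f\in H^1(\mathbb R). \tag{7}$$

**Lemma 5.** *Suppose the line or circle is partitioned into intervals of length $\ell$, on each of which the mean of $g^2$ is at most $\eta^2$. If $|k|\le1/\ell$, then*
$$|b_k[g](f)|\le2|k|\int|g||f||f'|\le3\eta\,a_k(f).$$

*Proof.* On each interval $I$ of the partition,
$$\sup_I|f|^2\le\frac2\ell\int_I|f|^2+2\ell\int_I|f'|^2 .$$
Hence $k^2\int g^2|f|^2\le2\eta^2a_k(f)$. Now apply the Cauchy–Schwarz inequality. ∎

**Lemma 6.** *There is a constant $C_0$ with the following property. For every $\eta>0$ there are smooth real functions $\psi$ and $\phi>0$, with a common period $P$, such that:*

(i) *$|\psi|\le C_0$, $|\psi'|\le C_0$, and the mean of $\psi^2$ is at most $\eta^2$;*

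(ii) *$a_k+b_k[\psi]\ge0$ on $H^1(\mathbb R)$ for every $k\in\mathbb R$;*

(iii) *$\phi''=(1-\psi')\phi$.*

*Proof.* A change of variable shows that property (ii) is preserved when $\psi(y)$ is replaced by $\psi(\lambda y)$, for any real $\lambda\ne0$.

Fix a nonzero real $\beta\in C_c^\infty(0,1)$. Since $\beta'$ is positive somewhere, we can fix $f_0\in C_c^\infty(0,1)$ with
$$\rho_0:=\frac{\int\beta'|f_0|^2}{a_1(f_0)}>0 .$$
Fix a positive integer $\ell$ with $3\|\beta\|_2\ell^{-1/2}<\rho_0$. These choices do not depend on $\eta$.

Let $L$ be a positive multiple of $\ell$, and let $\beta_L$ be the $L$-periodization of $\beta$. For $k\ne0$ set
$$r(k)=\sup\left\{\frac{k\int\beta_L'|f|^2}{a_k(f)}:\ 0\ne f\in H^1(\mathbb R/L\mathbb Z)\right\}.$$
This function is continuous on $\mathbb R\setminus\{0\}$, because $a_{k'}(f)/a_k(f)\to1$ uniformly in $f$ as $k'\to k$. We have $r(1)\ge\rho_0$ and $r(k)\le\|\beta'\|_\infty/|k|$. By Lemma 5, $r(k)<\rho_0$ for $0<|k|\le1/\ell$. So $r$ attains its maximum $\rho\ge\rho_0$ at some $\kappa$ with $|\kappa|\ge1/\ell$.

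Put $\psi_0=\beta_L/\rho$. Let $\mu_k$ be the lowest eigenvalue of
$$-\frac{d^2}{dy^2}+k^2-k\psi_0'\qquad\text{on }\mathbb R/L\mathbb Z .$$
By the definition of $\rho$, we have $\mu_k\ge0$ for all $k$.

Moreover $\mu_\kappa=0$. Otherwise, since $\psi_0'$ is bounded, there would be $c>0$ with $a_\kappa(f)\ge(1+c)\kappa\int\psi_0'|f|^2$ for all $f$. This would give $r(\kappa)\le\rho/(1+c)$, a contradiction.

The lowest periodic eigenvalue $\mu_k$ has a smooth, strictly positive eigenfunction $\phi_k$. Identity (7), applied to $\phi_k$, shows that $a_k+b_k[\psi_0]\ge0$ on $H^1(\mathbb R)$.

Now take $\psi(y)=\psi_0(y/\kappa)$ and $\phi(y)=\phi_\kappa(y/\kappa)$. Then (ii) and (iii) hold. Also
$$|\psi|\le\frac{\|\beta\|_\infty}{\rho_0},\qquad|\psi'|\le\frac{\ell\|\beta'\|_\infty}{\rho_0},\qquad\operatorname{mean}(\psi^2)\le\frac{\|\beta\|_2^2}{L\rho_0^2}.$$
Taking $L$ large gives (i). ∎

By (iii), the periodic function $\gamma=\phi'/\phi$ satisfies $\gamma'+\gamma^2=1-\psi'$. Consequently
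$$\operatorname{mean}(\gamma)=0,\qquad\operatorname{mean}(\gamma^2)=1,\qquad\gamma^2\le1+C_0. \tag{8}$$
The last bound follows by evaluating the equation at a maximum and at a minimum of $\gamma$.

## 4. The space $H$, and the proof of Theorem 1(a)

### The weight

Start with $\delta_0=1$, $K_0=\lambda_0=0$ and $h_0=0$. For $n\ge1$, make the following choices in order.

1. Apply Lemma 6 with $\eta_n=2^{-n}\delta_{n-1}/12$, obtaining $\psi_n,\phi_n,P_n$. Put $\gamma_n=\phi_n'/\phi_n$ and $W_n(x,y)=e^{ix}\phi_n(y)$.
2. Choose $A_n\ge1$ that bounds $|W_n|_0$, $|W_n|_1$, $|1/W_n|_0$ and $|\gamma_n/W_n|_0$. In particular $|\phi_n|,|\phi_n'|\le A_n$.
3. Choose $0<\delta_n\le\delta_{n-1}/2$ with $A_n^2\sqrt{\delta_n}\le1/n$.
4. Choose $K_n\ge\max\{2\lambda_{n-1},\ 1/\delta_n,\ 2\|h_{n-1}'\|_\infty/\delta_n\}$.
5. Choose $\lambda_n\ge K_n\max\{P_n,\ 1/\delta_n\}$.

Then put
$$\Psi_n(y)=\psi_n(\lambda_ny),\qquad h_n=h_{n-1}+(1-\delta_n)\Psi_n .$$

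The numbers $K_n$ increase to infinity. The function $\Psi_n$ has period $P_n/\lambda_n\le1/K_n\le1$ and mean square at most $\eta_n^2$. Since $\sum\eta_n<\infty$, the functions $h_n$ converge in $L^2_{\rm loc}(\mathbb R)$ to a real function $h$.

Applying Lemma 5 to each $\Psi_j$ with $j>n$ gives, for $n\ge0$,
$$|b_k[h-h_n]|\le\sum_{j>n}3\eta_j\,a_k\le\frac{\delta_n}4a_k\qquad(|k|\le K_{n+1}). \tag{9}$$
In particular, $q_k:=a_k+b_k[h]$ is defined on all of $H^1(\mathbb R)$ by absolutely convergent integrals.

**Lemma 7.** *For $n\ge0$ and $|k|\le K_{n+1}$,*
$$\frac{\delta_n}4a_k\le q_k\le(2+\|h_n\|_\infty)a_k. \tag{10}$$
*For $n\ge1$ and $|k|\ge K_n$,*
$$\|f\|_2^2\le4\delta_n\,q_k(f). \tag{11}$$

*Proof.* The upper bound in (10) follows from (6) and (9). The lower bound for $n=0$ follows from (9).

Let $n\ge1$ and $K_n\le|k|\le K_{n+1}$. Property (ii) for $\Psi_n$ gives
$$a_k+(1-\delta_n)b_k[\Psi_n]\ge\delta_na_k .$$
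By (6) and choice 4,
$$|b_k[h_{n-1}](f)|\le\tfrac12\delta_nK_n|k|\,\|f\|_2^2\le\tfrac12\delta_na_k(f).$$
Together with (9), this gives $q_k\ge\delta_na_k/4$ on this range of $k$. Since $\delta_n$ decreases, (10) follows.

For (11), choose $j\ge n$ with $K_j\le|k|\le K_{j+1}$. Then
$$q_k(f)\ge\frac{\delta_jK_j^2}4\|f\|_2^2\ge\frac{\|f\|_2^2}{4\delta_j}\ge\frac{\|f\|_2^2}{4\delta_n}.\qquad∎$$

### The space

For $u\in L^2(\mathbb R^2)$, let $\hat u(k,y)$ be the unitary Fourier transform in $x$. Let $\Pi_n$ be the Fourier cutoff to $|k|\le K_n$. Let $\mathcal X$ consist of those $u\in L^2(\mathbb R^2)$ for which every $\Pi_nu$ lies in $H^1(\mathbb R^2)$ and
$$\|u\|^2:=\|u\|_2^2+\int_{\mathbb R}q_k(\hat u(k,\cdot))\,dk<\infty .$$

The space $\mathcal X$ is the orthogonal sum of its frequency bands $K_n<|k|\le K_{n+1}$. On each band the norm is equivalent to the $H^1$ norm, by (10). Thus $\mathcal X$ is a Hilbert space contained in $L^2(\mathbb R^2)$. Each $\Pi_n$ is an orthogonal projection on $\mathcal X$ and is bounded from $\mathcal X$ to $H^1(\mathbb R^2)$. By (11),
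$$\|u-\Pi_nu\|_2\le2\sqrt{\delta_n}\,\|u\|. \tag{12}$$

By the theorems of Plancherel and Fubini, $C_c^\infty(D)\subset\mathcal X$, and there the norm is given by (1). So the completion $H$ is the closure of $C_c^\infty(D)$ in $\mathcal X$. Its elements vanish outside $D$, so the inclusion $\iota:H\to L^2(D)$ is injective.

The maps $u\mapsto(\Pi_nu)|_D$ from $H$ to $L^2(D)$ are compact by Rellich's theorem. They converge to $\iota$ in norm by (12). Hence $\iota$ is compact.

### The operators

The quantity $b_k[h](f)$ is linear in $k$ and depends on $f$ only through $|f|$. Therefore
$$q_{k+s}(e^{ity}f)+q_{k-s}(e^{-ity}f)=2q_k(f)+2(s^2+t^2)\|f\|_2^2 .$$
All the terms are nonnegative. Integrating in $k$ shows that $e_\sigma\mathcal X\subset\mathcal X$ and
$$\|e_\sigma u\|^2+\|e_{-\sigma}u\|^2=2\|u\|^2+2|\sigma|^2\|u\|_2^2. \tag{13}$$
Consequently
$$\|mu\|\le\sqrt2\,\big(|m|_0\|u\|+|m|_1\|u\|_2\big),\qquad m\in\mathcal W,\ u\in\mathcal X. \tag{14}$$

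Multiplication by $m\in\mathcal W$ preserves $C_c^\infty(D)$, and hence preserves $H$. In particular $T=(M_x,M_y)$ is a bounded commuting pair on $H$. The operator $e^{i\sigma\cdot T}$ is multiplication by $e_\sigma$, and $m(T)$ is multiplication by $m$.

For $u\in C_c^\infty(D)$, formula (1) shows that $\|e_\sigma u\|^2$ is a polynomial in $\sigma$ of degree at most two. By polarization and density, all third derivatives of $Q_T$ vanish. So $T$ is 3-symmetric.

Since $h\in L^2_{\rm loc}$, Hölder's inequality shows that $W_0^{1,4}(D)$ embeds continuously and densely in $H$. As in the proof of Theorem 2, the polynomial multiples of $1-x^2-y^2$ are dense in $W_0^{1,4}(D)$. Thus $1-x^2-y^2$ is a cyclic vector for $T$. This proves (a).

## 5. Multipliers of small norm

Put
$$w_n(x,y)=\lambda_n^{-1}W_n(\lambda_nx,\lambda_ny).$$
Then $|w_n|_0\le A_n/\lambda_n\le A_n\delta_n$ and $|w_n|_1\le A_n$. In this section $C$ denotes constants that depend only on $C_0$.

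**Lemma 8.** $\ \|w_n(T)\|\le CA_n\sqrt{\delta_n}$.

*Proof.* We drop the index $n$ from $w,A,\delta,K,\lambda,\phi,\Psi$. Recall that $K\ge1$ and $K/\lambda\le\delta\le1$. Let $u\in\mathcal X$.

*High frequencies.* By (12) and (14),
$$\|w(u-\Pi_nu)\|\le CA\sqrt\delta\,\|u\|. \tag{15}$$

*Low frequencies.* Fix $|k|\le K$ and $f\in H^1(\mathbb R)$. Put
$$\Phi(y)=\phi(\lambda y),\qquad F=\lambda^{-1}\Phi f,\qquad k'=k+\lambda .$$
Multiplication by $w$ sends the component $f$ at frequency $k$ to the component $F$ at frequency $k'$. We have $|k'|\le2\lambda\le K_{n+1}$, and
$$\|F\|_2\le A\lambda^{-1}\|f\|_2,\qquad a_{k'}(F)\le6A^2\big(\|f\|_2^2+\lambda^{-2}\|f'\|_2^2\big). \tag{16}$$

Write $h=\Psi+h_{n-1}+(h-h_n-\delta\Psi)$. By (6), $q_{k'}(F)=I_1+I_2+I_3$, where
$$\begin{aligned}
I_1&=\int\big(|F'|^2+(\lambda^2-\lambda\Psi')|F|^2\big),\\
I_2&=\int\big(2\lambda k+k^2-k\Psi'-k'h_{n-1}'\big)|F|^2,\\
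I_3&=b_{k'}[h-h_n-\delta\Psi](F).
\end{aligned}$$

Lemma 6(iii) gives $\Phi''=(\lambda^2-\lambda\Psi')\Phi$. So by (7),
$$I_1=\lambda^{-2}\int\Phi^2|f'|^2\le A^2\lambda^{-2}\|f'\|_2^2 .$$
Since $|\Psi'|\le C_0\lambda$ and $|h_{n-1}'|\le K/2$, the coefficient in $I_2$ has modulus at most $(4+C_0)\lambda K$. So
$$|I_2|\le CA^2(K/\lambda)\|f\|_2^2\le CA^2\delta\|f\|_2^2 .$$
By (6) and (9),
$$|I_3|\le(C_0+\tfrac14)\,\delta\,a_{k'}(F).$$

Finally, (10) and $\lambda^{-1}\le\delta$ give $\lambda^{-2}\|f'\|_2^2\le4\delta\,q_k(f)$. Combining these estimates with (16), we obtain
$$\|F\|_2^2+q_{k'}(F)\le CA^2\delta\,\big(\|f\|_2^2+q_k(f)\big).$$
Take $f=\hat u(k,\cdot)$ and integrate over $|k|\le K$. This gives $\|w\Pi_nu\|\le CA\sqrt\delta\,\|u\|$. Together with (15), it proves the lemma. ∎

## 6. Proof of Theorem 1(b)–(d)

Let $R$ be dominated by $T$, with constant $\Lambda$. The map $p(T)\mapsto p(R)$ extends to a bounded homomorphism on the norm-closed unital algebra generated by $T$. It sends $e^{i\sigma\cdot T}$ to $e^{i\sigma\cdot R}$. Hence $\|e^{i\sigma\cdot R}\|=O(1+|\sigma|)$, and
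$$\|m(R)\|\le\Lambda\|m(T)\|,\qquad m\in\mathcal W. \tag{17}$$

**Proof of (b).** Suppose that $G^*G\le Q_R$. By Lemma 4, $G(\sigma)=G_0+\sigma_1G_1+\sigma_2G_2$.

*Step 1: two limit relations.* Put $g_n(x,y)=\gamma_n(\lambda_ny)$. Then
$$\nabla w_n=\lambda_nw_n\,(i,\ g_n).$$
Apply (2) with $w=w_n$, first for $c=1/(\lambda_nw_n)$ and then for $c=g_n/(\lambda_nw_n)$. In both cases $|c|_0\le A_n$, since dilation does not change $|\cdot|_0$. By (17), Lemma 8 and choice 3,
$$A_n\big(|w_n|_0+\|w_n(R)\|\big)=O\big(A_n^2\sqrt{\delta_n}\big)=O(1/n).$$
Therefore
$$\|iG_1+G_2\,g_n(R)\|\to0,\qquad\|iG_1\,g_n(R)+G_2\,g_n^2(R)\|\to0. \tag{18}$$

*Step 2: weak-star continuity.* We claim that for any vectors $v,v'$ there is $\omega\in L^1(D)$ such that
$$\langle G_2m(R)v,v'\rangle=\int_Dm\,\omega\qquad\text{for all }m\in\mathcal W. \tag{19}$$
Let $M_m$ denote multiplication by $m$ on $L^2(D)$. For $t>0$, the hypothesis on $G$, together with (17) and (13), gives
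$$\|G(0,t)m(R)\|\le\|(e_{(0,t)}m)(R)\|\le\sqrt2\,\Lambda\big(\|m(T)\|+t\|M_m\iota\|\big).$$
Dividing by $t$ and letting $t\to\infty$, we get
$$\|G_2m(R)\|\le\sqrt2\,\Lambda\|M_m\iota\|.$$

Thus $M_m\iota\mapsto\langle G_2m(R)v,v'\rangle$ is a well-defined bounded linear functional on a subspace of the compact operators from $H$ to $L^2(D)$. The dual of the space of compact operators is the trace class. So, by the Hahn–Banach theorem, this functional has the form
$$\sum_j\langle mu_j,f_j\rangle_{L^2(D)},\qquad u_j\in H,\quad f_j\in L^2(D),\quad\sum_j\|u_j\|\,\|f_j\|_2<\infty .$$
Hence (19) holds with $\omega=\sum_ju_j\overline{f_j}$.

*Step 3: conclusion.* By (8), the functions $g_n$ and $g_n^2-1$ are uniformly bounded and have mean zero. Their periods in $y$ tend to zero. So both sequences tend to zero weak-star in $L^\infty(D)$. By (19),
$$G_2\,g_n(R)\to0,\qquad G_2\,g_n^2(R)\to G_2$$
in the weak operator topology. The first relation in (18) now gives $G_1=0$. The second then gives $G_2=0$. ∎

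**Proof of (c).** We may assume that $\|X\|\le1$. The function $G(\sigma)=e^{i\sigma\cdot N}X$ is a polynomial. Since $e^{i\sigma\cdot S}$ is unitary,
$$\|G(\sigma)v\|=\|e^{i\sigma\cdot J}Xv\|=\|Xe^{i\sigma\cdot R}v\|\le\|e^{i\sigma\cdot R}v\| .$$
By (b), $G$ is constant. Its linear coefficients $iN_jX$ therefore vanish. ∎

**Proof of (d).** Let $\mathcal N\ne0$ be invariant for $T$, and let $\mathcal M$ be invariant for a Jordan family $J=S+N$. Suppose that $X:\mathcal N\to\mathcal M$ and $Y:\mathcal M\to\mathcal N$ are intertwiners with dense range.

By (c), each $N_j$ vanishes on $\mathcal M$. So $e^{i\sigma\cdot J}$ is isometric on $\mathcal M$. For $v\in\mathcal M$ and all $\sigma$, it follows that
$$\|e_\sigma Yv\|=\|Ye^{i\sigma\cdot J}v\|\le\|Y\|\,\|v\| .$$
By (13), this forces $\|Yv\|_2=0$. Since $\iota$ is injective, $Y=0$. This contradicts $\mathcal N\neq0$. ∎

Appending zero operators to $T$ gives a $d$-tuple with properties (a) and (d) for every $d\ge2$.

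## 7. One operator: proof of Theorem 3

We use the operator Fejér–Riesz theorem on the line [RR, Chapter 6]:

> An operator polynomial of degree at most $2n$ that is positive semidefinite on $\mathbb R$ equals $G(s)^*G(s)$ on $\mathbb R$, for some operator polynomial $G$ of degree at most $n$.

The idea of factoring a modified symbol comes from [MR]. The fixed-point step below plays the role that Agler's symmetrization plays there.

*A modified symbol.* Write $Q=Q_T$ and $U_r=e^{irT}$, so that $Q(s+r)=U_r^*Q(s)U_r$. For $\varepsilon>0$ put
$$\widetilde Q=\sum_{j=0}^n\frac{(-\varepsilon/2)^j}{j!}\,Q^{(2j)}.$$
Then $\widetilde Q(s+r)=U_r^*\widetilde Q(s)U_r$ as well. The operator $\widetilde Q(0)=I+O(\varepsilon)$ is selfadjoint. Fix $\varepsilon$ so small that it is positive. Then $\widetilde Q\ge0$ on $\mathbb R$.

Let $\nu$ be the centered Gaussian measure of variance $\varepsilon$. For a polynomial $p$ we have $\int p\,d\nu=(e^{\varepsilon\partial^2/2}p)(0)$. Hence
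$$\int\widetilde Q\,d\nu=Q(0)=I. \tag{20}$$

*An invariant factorization.* Let $\mathcal C$ be the set of kernels
$$\Gamma(s,t)=\sum_{i,j=0}^ns^it^j\,\Gamma_{ij}$$
such that the operator matrix $[\Gamma_{ij}]$ is positive semidefinite and $\Gamma(s,s)=\widetilde Q(s)$. These are exactly the kernels $G(s)^*G(t)$ arising from factorizations $\widetilde Q=G^*G$ with $\deg G\le n$. So $\mathcal C$ is nonempty. It is also convex, and closed in the weak operator topology of the coefficients.

We have $\|\Gamma(s,t)\|^2\le\|\widetilde Q(s)\|\,\|\widetilde Q(t)\|$. Interpolation at $s,t\in\{0,\dots,n\}$ therefore bounds the coefficients uniformly. Thus $\mathcal C$ is compact.

The maps
$$\Gamma(s,t)\longmapsto U_r^*\,\Gamma(s-r,t-r)\,U_r\qquad(r\in\mathbb R)$$
are commuting continuous affine maps of $\mathcal C$ into itself. By the Markov–Kakutani theorem they have a common fixed point, which we write as $G(s)^*G(t)$ with $\deg G\le n$.

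*The selfadjoint part.* Let $\mathcal E$ be the closed span of the vectors $G(s)v$. The fixed-point property says that
$$\Omega_r\,G(s)v=G(s-r)U_rv \tag{21}$$
preserves inner products. So (21) defines a strongly continuous unitary group on $\mathcal E$. By Stone's theorem, $\Omega_r=e^{irS_0}$ for a selfadjoint, possibly unbounded, $S_0$.

The right side of (21) is smooth in $r$. By the Leibniz rule,
$$\|S_0^{\,l}G(s)v\|\le C_{s,v}(1+\|T\|)^l\qquad(l\ge0).$$
So the spectral measure of each vector $G(s)v$ is supported in $[-1-\|T\|,\,1+\|T\|]$. These vectors span a dense subspace of $\mathcal E$, so $S_0$ is bounded. Differentiating (21) at $r=0$ gives
$$G(s)T=S_0G(s)-iG'(s). \tag{22}$$

*The extension.* Let $\mathcal K$ be the Hilbert space of $\mathcal E$-valued polynomials of degree at most $n$, with the norm of $L^2(\nu;\mathcal E)$. Define
$$(Sp)(s)=S_0\,p(s),\qquad Np=-ip',\qquad(Vv)(s)=G(s)v .$$
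Then $S$ and $N$ are bounded and commute, $S$ is selfadjoint, and $N^{n+1}=0$. By (20), $V$ is an isometry. By (22), $VT=(S+N)V$. ∎
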